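\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sob}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Loop soup spin correlations from an exact count]{Loop soup spin correlations from an exact count of odd loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B20, 82B41, 60G60, 05A15}

\begin{abstract}
We give a short proof of the theorem of van de Brug, Camia and Lis that the spin system defined by the winding of a random walk loop soup has correlation functions with conformally covariant scaling limits. The proof rests on an elementary identity: the square lattice loops with $2m$ steps that wind an odd number of times around a given face have total mass exactly $\big(1-2\binom{2m}{m}4^{-m}\big)/(16m)$. Once this mass is subtracted, the limit follows from the invariance principle for bridges and dominated convergence. No strong coupling and no rate of convergence is needed.

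We also shorten the proof that the continuum winding fields exist as random generalized functions.
\end{abstract}

\maketitle

\section{Introduction}

The Brownian loop soup (BLS) of Lawler and Werner \cite{LW} is a conformally invariant Poisson ensemble of planar loops. Its lattice counterpart is the random walk loop soup (RWLS) of Lawler and Trujillo Ferreras \cite{LT}. Camia, Gandolfi and Kleban \cite{CGK} found that exponentials of the total winding of the BLS have conformally covariant correlations. Van de Brug, Camia and Lis \cite{BCL} then attached a spin to each face of the square lattice, given by the parity of the total winding of the RWLS around that face. They proved that the correlation functions of these spins converge in the scaling limit and identified the limit \cite[Theorem~4.1]{BCL}. This is the theorem that we reprove.

The difficulty is that loops of all sizes contribute to a spin. The mass of the loops with odd winding around a face diverges logarithmically in the mesh size, and it has to be found up to an error $o(1)$. Lawler \cite{Law} determined it up to $O(1)$. The sharp asymptotics is Theorem~1.4 of Bene\v{s}, Lawler and Viklund \cite{BLV}. Its proof compares lattice and Brownian loops through a strong coupling of Koml\'os--Major--Tusn\'ady type, treats separately the loops that pass near the face, and needs errors that are summable over scales. The proof in \cite{BCL} quotes this result and uses the strong coupling of \cite{LT} again for the large loops.

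Two other approaches are close to ours. Izyurov and Khristoforov \cite{IK} studied determinants of Laplacians with monodromy on surfaces glued from squares or triangles. They subtract the heat trace of a model surface and pass to the limit under an integral, and we borrow this idea. Their treatment of the singular points uses an invariance principle with a polynomial rate. Budd \cite{Budd} enumerated lattice loops of each winding number by diagonalizing certain operators in terms of elliptic functions, and he pointed out that this gives one-point functions of massive loop soups.

Our observation is that the parity of the winding number can be handled exactly by a reflection and an identity of Kac \cite{Kac}. In Section~\ref{sec:count} we compute in this way the mass of the odd loops of each length. In Section~\ref{sec:corr} we deduce the theorem, for all $n$-point functions at once and in all bounded Jordan domains. Apart from textbook facts on random walk and Brownian motion, the only inputs are the qualitative invariance principle for bridges and the conformal invariance of the Brownian loop measure. The method does not give the polynomial error term of \cite{BLV}, which is not part of the theorem.

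The last section is independent of the others and concerns the second limit theorem of \cite{BCL}, the construction of the continuum winding fields. There we only streamline the known arguments of \cite{BCL} and Le Jan \cite{LeJ}, and slightly enlarge the range of Sobolev spaces.

\section{RWLS spin fields and loops with odd winding}\label{sec:count}

A rooted nearest neighbor loop $\gamma$ on $a\IZ^2$ with $|\gamma|\ge2$ steps has mass
\[
\tilde\mu(\gamma)=\frac{4^{-|\gamma|}}{|\gamma|}.
\]
We view loops as polygonal curves in $\IC$, identify faces with their centers, and write $N_\gamma(z)$ for the winding number of $\gamma$ around $z$. A \emph{discrete domain} $D_a$ is a connected subgraph of $a\IZ^2$ that is a finite union of faces, and $\tilde\mu_{D_a}$ is the restriction of $\tilde\mu$ to the loops in $D_a$. The RWLS of intensity $\lambda>0$ is the Poisson process with the finite intensity measure $\lambda\tilde\mu_{D_a}$. Its expectation is denoted by $\langle\cdot\rangle_{D_a}$. The \emph{spin} at a face $z$ is
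\[
\sigma(z)=(-1)^{\sum_\gamma N_\gamma(z)},
\]
where the sum runs over the soup. A Poisson variable $X$ satisfies $\IE(-1)^X=e^{-2\IE X}$, so
\begin{equation}\label{eq:poisson}
\langle\sigma(z_1)\cdots\sigma(z_n)\rangle_{D_a}
=\exp\Big[-2\lambda\,\tilde\mu_{D_a}\big(\gamma:\textstyle\sum_{j}N_\gamma(z_j)\text{ is odd}\big)\Big].
\end{equation}

Let $u_m=\binom{2m}{m}4^{-m}$. We recall that $\sum_{m\ge0}u_mq^m=(1-q)^{-1/2}$, that $\pi mu_m^2\le1$, and that $\pi mu_m^2\to1$.

\begin{proposition}[Mass of odd loops]\label{prop:count}
For every face $z$ of the whole lattice and every $m\ge1$,
\[
b_m:=\tilde\mu\big(\gamma:|\gamma|=2m,\ N_\gamma(z)\text{ is odd}\big)=\frac{1-2u_m}{16m}.
\]
\end{proposition}

For example, $b_1=0$, and $b_2=2\cdot4^{-4}$ comes from the two orientations of the boundary of the face. Since $\sum u_m/m<\infty$, the proposition gives a constant $c_0$ such that
\begin{equation}\label{eq:harmonic}
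\sum_{m\le a^{-2}}b_m=-\frac18\log a+c_0+o(1)\qquad\text{as }a\to0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Take $a=1$ and $z=(1+i)/2$. Let $L$ be the diagonal line through $0$ and $z$, and label its vertices $k(1+i)$ by $k\in\IZ$. Lattice paths meet $L$ only at vertices. The point $z$ cuts $L$ into two rays, which carry the labels $k\le0$ and $k\ge1$.

Fix $q\in(0,1)$ and give a path $\gamma$ the weight $v(\gamma)=(\sqrt q/4)^{|\gamma|}$. We will compute $B(q)=\sum_mb_mq^m$. An \emph{excursion} is a path of positive length that meets $L$ exactly at its start and at its end. Let $g(k)=g(-k)$ be the total weight of the excursions from $0$ to $k$. The function $g$ decays exponentially and has sum less than $1$, so the sums below converge absolutely.

\smallskip
\emph{Reflection.} A loop with odd winding number meets $L$. Let $p(\gamma)$ be the number of times $0\le j<|\gamma|$ with $\gamma_j\in L$. Inserting the factor $1=\sum_j\one\{\gamma_j\in L\}/p(\gamma)$ and moving the root to $\gamma_j$, we get
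\[
B(q)=\sum_{\gamma:\,N_\gamma(z)\text{ odd}}\frac{v(\gamma)}{|\gamma|}
=\sum_{\gamma:\,N_\gamma(z)\text{ odd},\ \gamma_0\in L}\frac{v(\gamma)}{p(\gamma)}.
\]
A loop rooted on $L$ is a concatenation of $p=p(\gamma)$ excursions. Seen from $z$, an excursion turns by the angle $\pm\pi$ if it joins the two rays, and by $0$ otherwise. So a loop that visits only one ray has winding number zero. If a loop visits both rays, reflect in $L$ its first excursion that joins them. This involution preserves the weight and the visits to $L$, and changes the winding number by $\pm1$. Hence exactly half of the weight of these loops is odd.

Let $k_1,\dots,k_p$ be the displacements of the excursions, and put $S_j=k_1+\dots+k_j$ and $M_j=\max(S_0,\dots,S_j)$, where $S_0=0$. For a function $X$ of the displacements, write
\[
[X]_p=\sum_{k_1+\dots+k_p=0}g(k_1)\cdots g(k_p)\,X(k_1,\dots,k_p).
\]
Given the displacements, the number of roots on $L$ for which both rays are visited is $\max_jS_j-\min_jS_j$. By the symmetry of $g$,
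\begin{equation}\label{eq:range}
B(q)=\sum_{p\ge1}\frac1{2p}\big[\max_jS_j-\min_jS_j\big]_p=\sum_{p\ge1}\frac{[M_p]_p}{p}.
\end{equation}

\smallskip
\emph{Kac's identity.} Let $M'_{j-1}=\max(0,S_2-S_1,\dots,S_j-S_1)$. If $S_j>0$ then $M_j=k_1+M'_{j-1}$, and otherwise $M_j=M_{j-1}$. Thus
\[
M_j-M_{j-1}=(k_1+M'_{j-1}-M_{j-1})\,\one\{S_j>0\}.
\]
Permuting the displacements does not change $[\,\cdot\,]_p$. A cyclic shift of $k_1,\dots,k_j$ fixes $S_j$ and turns $M_{j-1}$ into $M'_{j-1}$. Therefore, for $j<p$,
\[
[M_j-M_{j-1}]_p=\big[k_1\one\{S_j>0\}\big]_p=\frac1j\big[S_j\one\{S_j>0\}\big]_p
=\frac1j\sum_{k\ge1}k\,g^{*j}(k)\,g^{*(p-j)}(k),
\]
where $g^{*j}$ is the $j$-fold convolution. The term $j=p$ vanishes because $S_p=0$. We sum over $j$, put $l=p-j$ in \eqref{eq:range}, and symmetrize using $\frac1{j(j+l)}+\frac1{l(j+l)}=\frac1{jl}$. This gives
\begin{equation}\label{eq:szego}
B(q)=\frac12\sum_{k\ge1}k\,\ell(k)^2,\qquad\text{where }\ \ell=\sum_{j\ge1}\frac{g^{*j}}{j}.
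\end{equation}

\smallskip
\emph{Evaluation.} The coordinates $\re+\im$ and $\re-\im$ of planar simple random walk are independent simple random walks on $\IZ$. An excursion ends at the first return of the second coordinate to $0$, and this time $T$ satisfies $\IE s^T=1-\sqrt{1-s^2}$. The displacement is half of the first coordinate at time $T$. Hence
\[
\hat g(\theta):=\sum_kg(k)e^{ik\theta}=\IE\big(\sqrt q\cos(\theta/2)\big)^T=1-\sqrt{1-q\cos^2(\theta/2)}.
\]
Write $q=4\rho/(1+\rho)^2$ with $\rho\in(0,1)$. The square root is then $|1-\rho e^{i\theta}|/(1+\rho)$, so
\[
\hat\ell(\theta)=-\log(1-\hat g(\theta))=\log(1+\rho)+\sum_{k\ge1}\frac{\rho^k}{k}\cos k\theta.
\]
Thus $\ell(k)=\rho^k/(2k)$ for $k\ge1$, and \eqref{eq:szego} becomes $B(q)=-\frac18\log(1-\rho^2)$. Since $q\frac{d}{dq}=\frac{\rho(1+\rho)}{1-\rho}\frac{d}{d\rho}$ and $\sqrt{1-q}=\frac{1-\rho}{1+\rho}$, we obtain
\[
\sum_{m\ge1}mb_mq^m=\frac{\rho^2}{4(1-\rho)^2}=\frac1{16}\Big(\frac1{1-q}-\frac2{\sqrt{1-q}}+1\Big).
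\]
Comparing coefficients completes the proof.
\end{proof}

\begin{remark}
The passage from \eqref{eq:range} to \eqref{eq:szego} is the computation in Kac's proof of the strong Szeg\H{o} theorem \cite{Kac}, and the cyclic shift argument is usually attributed to Dyson. Kenyon and Wilson \cite{KW} used the symmetry about the diagonal to compute the Green's function on the double cover of $\IZ^2$. Decompositions at the visits to a line appear in \cite{BMS,Budd}. The value of $B(q)$ can also be obtained by summing Budd's elliptic generating functions \cite{Budd} over the odd winding numbers.
\end{remark}

\section{Convergence of correlation functions}\label{sec:corr}

Let $\mu^{br}_{x,t}$ be the law of the planar Brownian bridge from $x$ to $x$ with time length $t_\gamma=t$. The \emph{Brownian loop measure} is
\[
\mu=\int_\IC\int_0^\infty\frac1{2\pi t^2}\,\mu^{br}_{x,t}\,dt\,dx,
\]
where $dx$ is area measure, and $\mu_D$ is its restriction to the loops in $D$. We use the following two facts.
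\begin{itemize}
\item[(i)] A conformal bijection $f:D\to D'$ maps $\mu_D$ to $\mu_{D'}$, when loops are regarded up to the choice of root and time parametrization \cite{LW}.
\item[(ii)] Simple random walk on $\IZ$ conditioned to be at $0$ after $2m$ steps, with time divided by $2m$ and space by $\sqrt{2m}$, converges in law to the Brownian bridge in the uniform topology \cite{Lig}.
\end{itemize}

Let $D$ be a bounded Jordan domain, and let $r(D,z)$ be its conformal radius at $z$. Let $D_a$ be the largest discrete domain of mesh $a$ inside $D$, and let $z^a$ be a face of $D_a$ nearest to $z$. Every compact subset of $D$ is covered by the faces of $D_a$ when $a$ is small. The \emph{hull} $\overline\gamma$ of a loop is the complement of the unbounded component of $\IC\setminus\gamma$. Put $\Delta=\lambda/8$.

\begin{theorem}[Convergence of the $n$-point function {\cite[Theorem~4.1]{BCL}}]\label{thm:npoint}
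There is a constant $c\in(0,\infty)$ such that, for every $\lambda>0$, every bounded Jordan domain $D$ and all distinct $z_1,\dots,z_n\in D$,
\[
\lim_{a\to0}a^{-2n\Delta}\langle\sigma(z_1^a)\cdots\sigma(z_n^a)\rangle_{D_a}=\psi_D(z_1,\dots,z_n)^{2\lambda}.
\]
Here, with $E$ the set of loops whose hull contains at least two of the points,
\begin{align*}
\psi_D(z_1,\dots,z_n)={}&c^n\prod_{j=1}^n\Big(r(D,z_j)^{-1/8}\exp\big[\mu_D(\gamma\in E:N_\gamma(z_j)\text{ is odd})\big]\Big)\\
&\times\exp\Big[-\mu_D\big(\gamma\in E:\textstyle\sum_jN_\gamma(z_j)\text{ is odd}\big)\Big].
\end{align*}
For a conformal map $f$ from $D$ onto $D'$,
\[
\psi_{D'}(f(z_1),\dots,f(z_n))=\psi_D(z_1,\dots,z_n)\prod_{j=1}^n|f'(z_j)|^{-1/8}.
\]
\end{theorem}

The idea is to subtract from the mass in \eqref{eq:poisson} the mass of the odd loops of time length at most $1$ in the whole plane, once for each marked point. Proposition~\ref{prop:count} evaluates the subtracted term, and small loops cancel in the difference. Accordingly, let $K(\gamma)$ be the number of indices $j$ for which $N_\gamma(z_j)$ is odd, and define
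\[
F(\gamma)=\one\{\gamma\subset D,\ K(\gamma)\text{ is odd}\}-K(\gamma)\one\{t_\gamma\le1\},
\qquad I(D;z_1,\dots,z_n)=\int F\,d\mu.
\]

\begin{proposition}[Asymptotics of the mass]\label{prop:limit}
The function $F$ is $\mu$-integrable, and as $a\to0$,
\[
\tilde\mu_{D_a}\big(\gamma:{\textstyle\sum_j}N_\gamma(z_j^a)\text{ is odd}\big)
=-\frac n8\log a+nc_0+I(D;z_1,\dots,z_n)+o(1).
\]
\end{proposition}

\begin{proposition}[Dependence on the domain]\label{prop:radius}
With $\ID$ the unit disk,
\[
I(D;z)=I(\ID;0)+\tfrac18\log r(D,z).
\]
\end{proposition}

We first deduce the theorem, and then prove the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:npoint}]
By \eqref{eq:poisson} and Proposition~\ref{prop:limit}, the limit exists, with
\[
\psi_D(z_1,\dots,z_n)=\exp[-nc_0-I(D;z_1,\dots,z_n)].
\]
The terms with the time cutoff cancel in the difference
\[
\sum_jI(D;z_j)-I(D;z_1,\dots,z_n)=\int\big(K-\one\{K\text{ is odd}\}\big)\,d\mu_D.
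\]
So Proposition~\ref{prop:radius} gives, with $c=\exp[-c_0-I(\ID;0)]$,
\begin{equation}\label{eq:psi}
\psi_D(z_1,\dots,z_n)=c^n\prod_{j=1}^nr(D,z_j)^{-1/8}\,\exp\Big[\int\big(K-\one\{K\text{ is odd}\}\big)\,d\mu_D\Big].
\end{equation}
The integrand vanishes unless $K\ge2$, so we may restrict the integral to $E$. We have $\mu_D(E)<\infty$, because the loops in $E$ have diameter at least some $\varepsilon>0$, an event of $\mu^{br}_{x,t}$-probability $O(\min(1,t^2))$. Integrating the two terms separately gives the stated formula.

Conformal maps of $D$ preserve winding numbers, so by (i) the integral in \eqref{eq:psi} is conformally invariant. The covariance rule follows from $r(D',f(z))=|f'(z)|\,r(D,z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Give a loop on $a\IZ^2$ with $2m$ steps the time length $t_\gamma=ma^2$. Define $K_a$ and $F_a$ like $K$ and $F$, with $z_j^a$ and $D_a$ in place of $z_j$ and $D$. Then
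\[
\tilde\mu_{D_a}(K_a\text{ is odd})=n\sum_{m\le a^{-2}}b_m+\int F_a\,d\tilde\mu.
\]
By \eqref{eq:harmonic}, it suffices to show that $\int F_a\,d\tilde\mu\to\int F\,d\mu$.

For $x\in\IC$ and $t>0$, put $m=\lceil t/a^2\rceil$. Let $\gamma^a$ be a uniformly chosen loop with $2m$ steps rooted at the vertex nearest to $x$. Its coordinates $\re\pm\im$ are independent random walk bridges, and the loops with this root and length have total mass $u_m^2/(2m)$. Each choice of root and length corresponds to a set of pairs $(x,t)$ of measure $a^4$. Hence
\begin{equation}\label{eq:integral}
\int F_a\,d\tilde\mu=\int_\IC\int_0^\infty\frac{u_m^2}{2ma^4}\,\IE F_a(\gamma^a)\,dt\,dx.
\end{equation}
The prefactor is at most $1/(2\pi m^2a^4)\le1/(2\pi t^2)$ and tends to $1/(2\pi t^2)$. Also $|F_a|\le n$. We apply dominated convergence.

\smallskip
\emph{Pointwise limit.} Fix $t\ne1$ and $x\notin\{z_1,\dots,z_n\}$. By (ii) and Skorokhod's representation theorem, we may assume that $\gamma^a$ converges uniformly, after a linear change of time, to a loop $\gamma$ with law $\mu^{br}_{x,t}$. Almost surely $\gamma$ avoids the points $z_j$, and either lies in $D$ or leaves $\overline D$. On this event $F_a(\gamma^a)=F(\gamma)$ for all small $a$, so $\IE F_a(\gamma^a)\to\IE F(\gamma)$.

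To justify the alternative, note that a loop that meets $\partial D$ does so before time $t$. On $[0,t']$ with $t'<t$, the bridge is absolutely continuous with respect to Brownian motion. By the strong Markov property, it is enough to check that Brownian motion started at $y\in\partial D$ leaves $\overline D$ immediately. By scaling and Blumenthal's zero-one law, in every initial time interval it traces a closed curve that separates $y$ from infinity. The exterior of a Jordan domain is connected, unbounded and accumulates at $y$, so it meets this curve.

\smallskip
\emph{Domination.} Constants below do not depend on $x$, $t$ or the small mesh $a$. If $ma^2>1$, then $t\ge1/2$ and $F_a(\gamma^a)=0$ unless the root lies in $D$. So the integrand in \eqref{eq:integral} is $O(t^{-2})$ and vanishes outside a bounded set of $x$.

Now let $ma^2\le1$, so that $t\le1$, and suppose that $F_a(\gamma^a)\ne0$. Then $\gamma^a$ winds around some $z_j^a$, and therefore lies within distance $\diam\gamma^a$ of it. If the diameter were below a small constant, we would have $\gamma^a\subset D_a$ and $K_a=1$, and hence $F_a=0$. The diameter is thus bounded below both by a constant and by the distance from the root to $z_j^a$, which gives
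\[
\diam\gamma^a\ge\varepsilon(1+|x|)
\]
for a constant $\varepsilon>0$. By the reflection principle, a bridge on $\IZ$ with $2m$ steps reaches height $k\le m$ with probability
\[
\binom{2m}{m+k}\Big/\binom{2m}{m}=\prod_{j=1}^k\Big(1-\frac k{m+j}\Big)\le e^{-k^2/(2m)}.
\]
Hence $\IE(\diam\gamma^a)^4\le Cm^2a^4$. By Markov's inequality the integrand is $O((1+|x|)^{-4})$.

In both cases the integrand is bounded in absolute value by the integrable function $C(1+t)^{-2}(1+|x|)^{-4}$. The same argument applied to $|F_a|$ shows that $F$ is $\mu$-integrable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radius}]
We use a restriction argument in the spirit of \cite[Proposition~3]{Wer}. By translation invariance we may take $z=0$, and we write $I(U)=I(U;0)$. Multiplication by $s>0$ maps $\ID_a$ onto $(s\ID)_{sa}$ and preserves the masses of lattice loops. Comparing the two expansions given by Proposition~\ref{prop:limit}, we get
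\begin{equation}\label{eq:scaling}
I(s\ID)=I(\ID)+\tfrac18\log s.
\end{equation}
For bounded Jordan domains $U'\subset U$ containing $0$,
\[
I(U)-I(U')=\mu_U\big(\gamma:N_\gamma(0)\text{ is odd},\ \gamma\not\subset U'\big).
\]
So $I$ is increasing in the domain, and by (i) such differences are conformally invariant. Let $f:\ID\to D$ be conformal with $f(0)=0$, and put $r=|f'(0)|=r(D,0)$. For $s<1$,
\[
I(D)-I(f(s\ID))=I(\ID)-I(s\ID)=-\tfrac18\log s.
\]
As $s\to0$, the domain $f(s\ID)$ lies between two disks centered at $0$ with radii $rs(1+o(1))$. Monotonicity and \eqref{eq:scaling} give $I(f(s\ID))=I(\ID)+\frac18\log(rs)+o(1)$. Adding the last two identities and letting $s\to0$ completes the proof.
\end{proof}

\section{Brownian loop soup winding fields}\label{sec:fields}

Let $D$ be a bounded simply connected domain with smooth boundary, and let $\langle\cdot\rangle_D$ denote expectation for the BLS, the Poisson process with intensity $\lambda\mu_D$. For $\beta\in[0,\pi]$ and $\delta>0$, the rescaled \emph{winding field} is
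\[
\tilde V^\delta(z)=\delta^{-2\Delta}\exp\Big[i\beta\sum_{\gamma:\,\diam\gamma>\delta}N_\gamma(z)\Big],
\qquad\text{where now }\ \Delta=\lambda\frac{\beta(2\pi-\beta)}{8\pi^2}.
\]
The sum runs over the soup, and $N_\gamma(z)=0$ for $z\in\gamma$.

The exponent comes from a result of Garban and Trujillo Ferreras \cite{GT}, based on a formula of Yor \cite{Yor}: for $k\ne0$, the set of points around which a Brownian bridge of time length $1$ winds $k$ times has expected area $1/(2\pi k^2)$. Integrating over the root and the time length gives the identity of \cite{CGK},
\[
\mu\big(\gamma:\delta<\diam\gamma\le R,\ N_\gamma(z)=k\big)=\frac{\log(R/\delta)}{2\pi^2k^2}.
\]
Since $\sum_{k\ge1}(1-\cos k\beta)/k^2=\beta(2\pi-\beta)/4$, it follows that
\begin{equation}\label{eq:exponent}
\lambda\int_{\delta<\diam\gamma\le R}\big(1-e^{i\beta N_\gamma(z)}\big)\,d\mu=2\Delta\log(R/\delta).
\end{equation}

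Let $e_j$ be a real orthonormal basis of $L^2(D)$ made of Dirichlet eigenfunctions of $-\nabla^2$, with eigenvalues $0<\nu_1\le\nu_2\le\cdots$. The Sobolev space $\Sob^{-\alpha}$ is the dual of the completion of $C_0^\infty(D)$ in the norm $(\sum_j\nu_j^\alpha|\int_D\phi\,e_j|^2)^{1/2}$. For $h\in L^2(D)$, the Cauchy--Schwarz inequality gives $\|h\|_{\Sob^{-\alpha}}^2\le\sum_j\nu_j^{-\alpha}|\int_Dh\,e_j|^2$.

\begin{theorem}[Convergence of the winding field]\label{thm:field}
If $\Delta<1/2$ and $\alpha>1$, there is a random element $V$ of $\Sob^{-\alpha}$, measurable with respect to the soup, such that
\[
\big\langle\|\tilde V^\delta-V\|_{\Sob^{-\alpha}}^2\big\rangle_D\to0\qquad\text{as }\delta\to0.
\]
\end{theorem}

For $\alpha>3/2$ this is \cite[Theorem~5.1]{BCL}, and we follow the plan of that proof. The explicit two-point function is replaced by the independent multiplicative increments that Le Jan \cite{LeJ} used for a conformal cutoff and compactly supported test functions. A heat kernel bound replaces Weyl's law and the uniform estimates on eigenfunctions.

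\begin{proof}
For $z\ne w$, put $d_{z,w}=\frac12\dist(z,\partial D\cup\{w\})$. A loop of diameter at most $d_{z,w}$ that winds around $z$ lies in $D$ and does not wind around $w$. So for $\delta<d_{z,w}$ and any $\delta'$, the ratio $\tilde V^\delta(z)/\tilde V^{d_{z,w}}(z)$ is independent of the pair $(\tilde V^{d_{z,w}}(z),\tilde V^{\delta'}(w))$. It has mean $1$ by \eqref{eq:exponent}. The same holds with $z$ and $w$ exchanged. Hence, for all $\delta,\delta'>0$,
\[
\big\langle\tilde V^\delta(z)\overline{\tilde V^{\delta'}(w)}\big\rangle_D
=\big\langle\tilde V^{\delta\vee d_{z,w}}(z)\overline{\tilde V^{\delta'\vee d_{w,z}}(w)}\big\rangle_D.
\]
The right side is constant once $\delta$ and $\delta'$ are small, and its modulus is always at most
\[
(d_{z,w}d_{w,z})^{-2\Delta}\le C\big(|z-w|^{-2\Delta}+\dist(z,\partial D)^{-2\Delta}\big)\big(|z-w|^{-2\Delta}+\dist(w,\partial D)^{-2\Delta}\big).
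\]
This bound is integrable on $D^2$, because $2\Delta<1$ and the $s$-neighborhood of $\partial D$ has area $O(s)$. For $h=\tilde V^\delta-\tilde V^{\delta'}$, dominated convergence gives
\begin{equation}\label{eq:cauchy}
\int_D\int_D\big|\langle h(z)\overline{h(w)}\rangle_D\big|\,dz\,dw\to0\qquad\text{as }\delta,\delta'\to0.
\end{equation}

The Dirichlet heat kernel is dominated by that of the plane, so $\sum_je^{-\nu_jt}e_j(z)^2\le1/(4\pi t)$. Moreover, $\nu^{-\alpha}\le C\int_0^1t^{\alpha-1}e^{-\nu t}\,dt$ for $\nu\ge\nu_1$. As $\alpha>1$, the sum $\sum_j\nu_j^{-\alpha}e_j(z)^2$ is bounded on $D$, and so $\sum_j\nu_j^{-\alpha}|e_j(z)e_j(w)|$ is bounded on $D^2$. Therefore $\langle\|h\|^2_{\Sob^{-\alpha}}\rangle_D$ is at most a constant times the integral in \eqref{eq:cauchy}. The fields $\tilde V^\delta$ thus form a Cauchy family in the complete space of square integrable $\Sob^{-\alpha}$-valued functions of the soup.
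\end{proof}

\end{document}
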